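\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\B}{\mathbb B}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\cL}{\mathcal L}
\newcommand{\hS}{\widehat\Sigma}

\begin{document}
\title[A scalar maximum principle for a capillary flow]{A scalar maximum principle for the mean curvature type flow of convex capillary hypersurfaces in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Wei, Yang and Zhou proved that the mean curvature type flow of Wang--Xia and Wang--Weng keeps a strictly convex capillary hypersurface in the unit ball strictly convex and deforms it to a spherical cap. We give a short proof of their theorem. The main point is that $\lambda H-\log K$ obeys the scalar maximum principle for a large constant $\lambda$, which bounds the principal curvatures from above and below at once. As an application we recover their Alexandrov--Fenchel inequalities, treating weakly convex hypersurfaces by a M\"obius transformation.
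\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns a volume preserving curvature flow in the open unit ball $\B\subset\R^{n+1}$, $n\ge2$. We begin with the notation. Let $\Sigma\subset\bar\B$ be a smoothly embedded closed $n$-disk with interior in $\B$, boundary in $\Sn=\partial\B$ and unit normal $\nu$. It has \emph{$\theta$-capillary boundary} if
\[
\ip x\nu=-\cos\theta\quad\text{on }\partial\Sigma .
\]
For $e\in\Sn$ and $r>0$, the basic examples are the spherical caps and the flat ball,
\[
C_{\theta,r}(e)=\big\{x\in\bar\B:\ \big|x-\sqrt{r^2+2r\cos\theta+1}\,e\big|=r\big\},\qquad
C_{\theta,\infty}(e)=\{x\in\bar\B:\ \ip xe=\cos\theta\}.
\]

Let $h(Y,Z)=\ip{D_Y\nu}Z$ be the second fundamental form, $A$ the Weingarten map, $\ka_1,\dots,\ka_n$ its eigenvalues, $H=\sum\ka_i$ and $K=\prod\ka_i$. We call $\Sigma$ convex if all $\ka_i\ge0$, and strictly convex if all $\ka_i>0$. Let $\Omega$ be the component of $\B\setminus\Sigma$ out of which $\nu$ points, and put $\hS=\bar\Omega$. The set $U=(\hS\cap\Sn)\setminus\partial\Sigma$ is a component of $\Sn\setminus\partial\Sigma$. We call $e\in\Sn$ \emph{admissible} for $\Sigma$ if $e\in U$ and $\ip ye>\cos\theta$ for all $y\in\hS$.

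The conformal Killing field
\[
X_e=\ip xe x-\tfrac12(1+|x|^2)e
\]
is tangent to $\Sn$. Following the flow of Guan and Li \cite{GL15} for closed hypersurfaces, Wang and Xia \cite{WX22} (for $\theta=\frac\pi2$) and Wang and Weng \cite{WW} used it to define the flow
\begin{equation}\label{flow}
\left\{\begin{aligned}
(\partial_tx)^\perp&=\big(n\ip{x+\cos\theta\,\nu}e-H\ip{X_e}\nu\big)\nu&&\text{on }\Sigma_t,\\
\ip x\nu&=-\cos\theta&&\text{on }\partial\Sigma_t\subset\Sn,\\
\Sigma_0&=\Sigma .
\end{aligned}\right.
\end{equation}
Their results cover star-shaped initial data in a restricted range of angles.

\begin{thmA}[\cite{WX22,WW}]
Suppose that $\ip{X_e}\nu>0$ on $\Sigma$ and $|\cos\theta|<\frac{3n+1}{5n-1}$. Then \eqref{flow} has a solution for all $t\ge0$, which converges to a spherical cap along a sequence of times. For $\theta=\frac\pi2$ the whole flow converges.
\end{thmA}

For strictly convex initial data, Hu, Wei, Yang and Zhou \cite[Theorem 1.1]{HWYZ} reached every angle $\theta\le\frac\pi2$. Our aim is a simpler proof of their theorem, which we state with an explicit description of $e$.

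\begin{thm}\label{thm1}
Let $\Sigma\subset\bar\B$ be strictly convex with $\theta$-capillary boundary, $\theta\in(0,\frac\pi2]$. Then $\Sigma$ has an admissible vector, and the following hold for every admissible $e$. We have $\ip{X_e}\nu>0$ on $\Sigma$. The solution $\Sigma_t$ of \eqref{flow} exists for all $t\ge0$ and is strictly convex, with $\Lambda^{-1}\le\ka_i\le\Lambda$ for a constant $\Lambda$ independent of $t$. As $t\to\infty$, it converges smoothly to the cap $C_{\theta,r_\infty}(e)$ determined by $|\widehat{C_{\theta,r_\infty}}(e)|=|\hS|$.
\end{thm}

In \cite{HWYZ}, convexity is preserved by means of a tensor maximum principle for manifolds with boundary, proved in the companion paper \cite{HWYZ2}, and a case analysis of the smallest principal curvature. We use instead the single smooth function
\[
\Phi=\lambda H-\log K=\sum_i(\lambda\ka_i-\log\ka_i).
\]
Completing two squares shows that $\max\Phi$ does not increase, and a bound for $\Phi$ keeps each $\ka_i$ in a compact subinterval of $(0,\infty)$. The strong maximum principle then identifies the limit together with its axis, without the use of quermassintegrals. Beyond the basic identities of hypersurface theory, the only outside input to Theorem \ref{thm1} is the classical theory of scalar parabolic equations.

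The closest scalar argument we know is that of Mei, Wang and Weng \cite{MWW} in the half-space, who first bound $H$ on both sides and then estimate $\sum\ka_i^{-1}$. Symmetric functions of the curvatures also serve as test functions in constant rank theorems, see \cite{BG}. In the ball, Pan and Scheuer \cite{PS} recently treated inverse type flows under a stronger convexity condition, working with the smallest eigenvalue of a tensor. From \cite[\S4]{HWYZ} we retain the last inequality of \eqref{key} below, with a different proof, and the idea of using it to absorb gradient terms. We are not aware of an earlier use of $\Phi$ for these flows.

The application in \cite{HWYZ} concerns the quermassintegrals $W_{k,\theta}$ of \cite{SWX,WengXia}, recalled in \S\ref{ss:quer}. Put $f_k(r)=W_{k,\theta}(\widehat{C_{\theta,r}}(e))$ for $0<r\le\infty$.

\begin{thm}[{\cite[Theorem 1.2]{HWYZ}}]\label{thm2}
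Let $\Sigma\subset\bar\B$ be convex with $\theta$-capillary boundary, $\theta\in(0,\frac\pi2]$. For $1\le k\le n-1$,
\begin{equation}\label{AF}
W_{k,\theta}(\hS)\ge f_k\circ f_0^{-1}\big(W_{0,\theta}(\hS)\big),
\end{equation}
with equality exactly for the spherical caps and the flat balls.
\end{thm}

Here too the proof becomes shorter. In \cite{HWYZ,PS}, following \cite{LS17}, weakly convex hypersurfaces are approximated by running an auxiliary mean curvature flow. We observe that a M\"obius transformation suffices.

Section \ref{s2} contains the geometry of a single convex capillary hypersurface. Section \ref{s3} writes the flow as a scalar equation and computes the evolution of $H$ and $\log K$. The estimate for $\Phi$ is in \S\ref{s4}, the theorems are proved in \S\ref{s5}, and the approximation is in the appendix.

\section{Convex capillary hypersurfaces in the ball}\label{s2}
From now on $\theta\in(0,\frac\pi2]$, $c=\cos\theta\ge0$ and $s=\sin\theta>0$, and all hypersurfaces have $\theta$-capillary boundary. For $e\in\Sn$ we write
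\[
u=\ip{X_e}\nu,\qquad V=\ip{x+c\nu}e,\qquad \xi=\ip x\nu e-\ip\nu e x .
\]
The speed in \eqref{flow} is thus $f=nV-Hu$. The field $\xi$ is tangent to $\Sigma$, and
\begin{equation}\label{Xnorm}
|X_e|^2=\tfrac14(1+|x|^2)^2-\ip xe^2\le1 .
\end{equation}
We compute in an orthonormal frame $\{e_i\}$ that diagonalizes $h$ at the given point, with $X_i=\ip{X_e}{e_i}$ and $\xi_i=\ip\xi{e_i}$. In such frames repeated indices are not summed.

\subsection{Basic identities}
The identities of this subsection are known, see \cite{WX19,SWX,WengXia}. We include their short proofs. From $D_YX_e=\ip xeY+\ip Yex-\ip Yxe$ and $D_{e_i}\nu=\ka_ie_i$ we obtain
\begin{equation}\label{first}
\nabla u=\xi+AX_e^\top,\qquad
\ip{\nabla_i\xi}{e_i}=-\ip\nu e,\qquad
\ip{\nabla_iX_e^\top}{e_i}=\ip xe-u\ka_i .
\end{equation}
Together with the Gauss--Weingarten and Codazzi equations, this gives
\begin{equation}\label{second}
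\begin{aligned}
\nabla_i\nabla_iu+\ka_i^2u&=\ip{X_e}{\nabla h_{ii}}+\ka_i\ip xe-\ip\nu e,\\
\nabla_i\nabla_iV+\ka_i^2V&=c\ip e{\nabla h_{ii}}+\ka_i\big(\ka_i\ip xe-\ip\nu e\big).
\end{aligned}
\end{equation}
Let $\mu$ be the outward conormal of $\partial\Sigma$ in $\Sigma$. The boundary condition reads
\begin{equation}\label{mu}
x+c\nu=s\mu\quad\text{on }\partial\Sigma .
\end{equation}

\begin{lem}\label{bdry}
On $\partial\Sigma$ the conormal $\mu$ is a principal direction. Taking $e_n=\mu$, we have
\begin{equation}\label{hmu}
\nabla_\mu h_{\alpha\alpha}=\frac{1+c\ka_\alpha}{s}(\ka_n-\ka_\alpha),\qquad\alpha<n .
\end{equation}
The normal speed $F$ of any smooth family of $\theta$-capillary hypersurfaces satisfies
\begin{equation}\label{robin}
s\nabla_\mu F=(1+c\ka_n)F .
\end{equation}
\end{lem}
\begin{proof}
Differentiating $\ip x\nu=-c$ along $\partial\Sigma$ gives $h(\mu,Y)=0$ for $Y\in T\partial\Sigma$. By \eqref{mu}, $\nabla_\alpha\mu=s^{-1}(1+c\ka_\alpha)e_\alpha$. Differentiating $h(\mu,Y)=0$ once more and using the Codazzi equation gives \eqref{hmu}.

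Parametrize the family on a fixed disk, so that $\partial_tx=F\nu+Z$ with $Z$ tangent, and $\partial_t\nu=-\nabla F+AZ$. On the boundary, $0=\ip{\partial_tx}x=-cF+s\ip Z\mu$. Hence
\[
0=\partial_t\ip x\nu=F-s\nabla_\mu F+s\ka_n\ip Z\mu=(1+c\ka_n)F-s\nabla_\mu F.\qedhere
\]
\end{proof}

By \eqref{first}, $f=\operatorname{div}_\Sigma(X_e^\top-c\xi)$. On $\partial\Sigma$ we have $X_e-c\xi=Vx-s^2e$, $V=s\ip\mu e$ and $\ip x\mu=s$, so $\ip{X_e-c\xi}\mu=0$. Therefore $\int_\Sigma f\,dA=0$, and \emph{the flow preserves the volume $|\hS_t|$}.

\subsection{Quermassintegrals}\label{ss:quer}
This subsection is needed only for Theorem \ref{thm2}. Let $H_k$ be the normalized $k$th mean curvature, with $H_0=1$. One has $W_{0,\theta}(\hS)=|\hS|$. For $k\ge1$, $W_{k,\theta}(\hS)$ is an explicit linear combination of $\int_\Sigma H_{k-1}\,dA$ and the spherical quermassintegrals of $\bar U$, see \cite{WengXia}. In particular it is invariant under rotations and continuous under smooth convergence. We use two formulas of Weng and Xia \cite[Proposition 2.8 and Theorem 2.10]{WengXia}:
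\begin{align}
\int_\Sigma H_{k-1}V\,dA&=\int_\Sigma H_ku\,dA,&&1\le k\le n,\label{mink}\\
\frac d{dt}W_{k,\theta}(\hS_t)&=\frac{n+1-k}{n+1}\int_{\Sigma_t}H_kF\,dA,&&0\le k\le n.\label{var}
\end{align}
The second holds for any smooth family of $\theta$-capillary hypersurfaces with normal speed $F$.

\subsection{Estimates from convexity}
The next two lemmas are versions of \cite[Propositions 2.15 and 2.16]{WengXia} and of results in \cite[\S2, \S4 and Lemma A.1]{HWYZ}. We prove them directly.

\begin{lem}\label{geom}
Let $\Sigma$ be convex. Then
\begin{enumerate}[$(1)$]
\item $\hS$ is a convex set;
\item $\ip x\nu\le0$ on $\Sigma$;
\item $\Sigma$ has an admissible vector, unless it is a flat ball.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use the classical Tietze--Nakajima argument. The pairs $(y,z)$ with $[y,z]\subset\Omega$ form a nonempty open subset of the connected set $\Omega\times\Omega$, so it suffices to show that this subset is closed. A limit pair satisfies $[y,z]\subset\hS\cap\B$. Near an interior point of $\Sigma$, the set $\Omega$ is the strict epigraph of a convex function. Along the segment, the height above its graph is concave and nonnegative, so if it vanishes at an inner point of the segment, it vanishes nearby. Thus $[y,z]\cap\Sigma$ is open and closed in $[y,z]$. It does not contain $y$, so it is empty.

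(2) By (1), every tangent hyperplane of $\Sigma$ supports $\hS$. In particular,
\begin{equation}\label{supp}
\ip y{\nu(x)}<-c\le0\qquad\text{for }y\in\Omega,\ x\in\partial\Sigma .
\end{equation}
So $y\neq0$ and $\ip{y/|y|}{\nu(x)}<-c$, which shows that $y/|y|\ne x$. The radial projection of $\Omega$ to $\Sn$ is therefore a connected set that avoids $\partial\Sigma$. It meets $U$, and hence
\begin{equation}\label{ray}
y/|y|\in U\subset\hS\qquad\text{for all }y\in\Omega .
\end{equation}
For $x\in\Sigma$ with $0<|x|<1$, let $y\to x$. Then $x/|x|\in\hS$, so $(|x|^{-1}-1)\ip x\nu\le0$. At the remaining points (2) is obvious.

(3) Let $y_0$ be the point of $\hS$ nearest to the origin. If $|y_0|>c$, then $\ip y{y_0/|y_0|}\ge|y_0|>c$ on $\hS$. By \eqref{ray}, $y_1/|y_1|$ is then admissible for any $y_1\in\Omega$ close enough to $y_0$.

If $|y_0|\le c$, then \eqref{supp} forces $\ip{y_0}{\nu(x)}=-c$ for all $x\in\partial\Sigma$. The tangent hyperplanes along $\partial\Sigma$ thus all support $\hS$ at $y_0$. Since $|y_0|<1$, the point $y_0$ is an interior point of $\Sigma$, where the supporting hyperplane $P$ is unique. Hence $\partial\Sigma\subset P\cap\Sn$, and equality holds because both are closed connected $(n-1)$-manifolds. By (1), $P\cap\bar\B\subset\hS\cap P\subset\Sigma$. So $\Sigma=P\cap\bar\B$ is a flat ball.
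\end{proof}

\begin{lem}\label{est}
Let $\Sigma$ be convex, $e\in\Sn$ and $0<\rho<1$. Suppose that $\hS$ contains all $y\in\bar\B$ with $|y-e|\le2\rho$. Then on $\Sigma$
\begin{equation}\label{key}
\ip\nu e\le-\rho,\qquad u\ge\rho/2,\qquad|\xi|^2\le-2u\ip\nu e .
\end{equation}
\end{lem}
\begin{proof}
Put $a_+=\ip{x-e}\nu$ and $a_-=-\ip{x+e}\nu$. Since $e\in\hS$, we have $\ip\nu e\le\ip x\nu\le0$. Since $e+\rho(\nu-e)\in\hS$, we have $a_+\ge\rho(1-\ip\nu e)\ge\rho$. Also $a_-=a_+-2\ip x\nu\ge\rho$. Now observe the identities
\[
-2\ip\nu e=a_++a_-,\qquad 4u=a_+|x+e|^2+a_-|x-e|^2,\qquad 2\xi=a_+(x+e)+a_-(x-e).
\]
The first two give the first two claims. The Cauchy--Schwarz inequality applied to the third gives $4|\xi|^2\le(a_++a_-)\cdot4u$, which is the last claim.
\end{proof}

In particular, $u>0$ and $\ip\nu e<0$ on a convex $\Sigma$ whenever $e$ is admissible.

\section{Evolution equations}\label{s3}
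In this section $\Sigma$ is convex and $e$ is admissible for $\Sigma$.

\subsection{The scalar equation}\label{ss:scalar}
We use M\"obius coordinates, as in \cite{LS16,WX22,WW}, choosing them so that the caps are the level sets. The inversion $y=2(x+e)/|x+e|^2-e$ maps $\bar\B\setminus\{-e\}$ onto the half-space $\{\ip ye\ge0\}$, sends $e$ to $0$, and turns $X_e$ into the position field $y$. The flow $\Psi_\tau$ of $X_e$ therefore consists of conformal diffeomorphisms of $\bar\B$, which become dilations in the half-space.

The inversion preserves spheres, angles and the symmetry about the axis $\R e$. So it maps each $C_{\theta,r}(e)$, $0<r\le\infty$, to a cap $\{|y+Rce|=R\}$ of the half-space. These caps are radial graphs and are dilates of one another. With $M=C_{\theta,\infty}(e)$, it follows that
\[
M\times\R\to\bar\B\setminus\{\pm e\},\qquad(z,\tau)\mapsto\Psi_\tau(z),
\]
is a diffeomorphism with $\partial_\tau=X_e$. The slices $\{\tau=\text{const}<0\}$ are the caps $C_{\theta,r}(e)$, $0<r<\infty$, and they fill $\{\ip xe>c\}\setminus\{e\}$. In particular their enclosed volume $f_0(r)$ is strictly increasing in $r$.

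Each line $\{z\}\times\R$ runs from $e\in U$ to $-e\notin\hS$. Since $u>0$, it crosses $\Sigma$ only transversally and outwards, hence exactly once. So $\Sigma$ is the graph of a smooth function $\varphi_0<0$ on $M$.

For any graph $\{\tau=\varphi(z)\}$, let $N$ be the Euclidean gradient of $\tau-\varphi$. Then $\nu=N/|N|$ and $u=1/|N|$, and a family of graphs has normal speed $u\,\partial_t\varphi$. Since $H=\operatorname{div}(N/|N|)$, the flow \eqref{flow} takes the form
\begin{equation}\label{pde}
\left\{\begin{aligned}
&\partial_t\varphi=nV/u-H=\textstyle\sum a^{ij}(z,\varphi,\partial\varphi)\varphi_{ij}+b(z,\varphi,\partial\varphi)&&\text{in }M,\\
&G(z,\varphi,\partial\varphi):=\ip x\nu+c=0&&\text{on }\partial M,
\end{aligned}\right.
\end{equation}
with smooth coefficients and $(a^{ij})=(ug^{ij})$ positive definite, where $g$ is the induced metric.

The boundary condition is oblique. Indeed, changing the normal derivative of $\varphi$ adds a nonzero multiple of $x$ to $N$, and the derivative of $\ip x{N/|N|}$ with respect to $N$ in the direction $x$ is $u(1-\ip x\nu^2)$. This is positive, since $u>0$ and $\ip{X_e}x=0$ exclude $\nu=\pm x$.

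We use the following classical facts about quasilinear parabolic equations with an oblique boundary condition, see \cite[Chapters XIII and XIV]{Lieb} and \cite{LSU}. They are also the starting point of \cite{WW,HWYZ}.

\begin{prop}\label{classical}
Fix $\alpha\in(0,1)$ and a smooth $\varphi_0$ satisfying the boundary condition. Then \eqref{pde} has a unique solution with initial value $\varphi_0$ on a maximal interval $[0,T_{\max})$. It is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$.

If $|\varphi|+|\partial\varphi|\le C_0$ on $M\times[0,T)$, then the $C^{2+\alpha,1+\alpha/2}$ norm there is bounded in terms of $C_0$ and $\|\varphi_0\|_{C^3}$, and all derivatives are bounded on $M\times[t_0,T)$ for each $t_0>0$. If moreover $T<\infty$, then $T<T_{\max}$.
\end{prop}

On $C_{\theta,r}(e)$ we have $x=me+r\nu$ and $\frac12(1+|x|^2)=m\ip xe-rc$, where $m=\sqrt{r^2+2rc+1}$. This gives $u=rV$, and so $f=0$. Thus $b(z,\tau,0)=G(z,\tau,0)=0$ for $\tau<0$, and for all $\tau$ by analyticity. By the mean value theorem, every solution of \eqref{pde} then satisfies a linear problem
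\begin{equation}\label{lin}
\partial_t\varphi=\textstyle\sum a^{ij}\varphi_{ij}+\sum b^i\varphi_i\ \text{ in }M,\qquad\sum\beta^i\varphi_i=0\ \text{ on }\partial M,
\end{equation}
with $\beta$ oblique and with no terms of order zero.

\begin{lem}\label{barrier}
Along the flow, $\max\varphi$ is nonincreasing and $\min\varphi$ is nondecreasing. There are $\delta>0$ and $\rho\in(0,1)$, depending only on $\theta$, a negative upper bound for $\varphi_0$ and a lower bound for $\varphi_0$, with the following property. Whenever $\Sigma_t$ is convex, it satisfies $\ip xe\ge\delta$ and \eqref{key}, and $|\varphi|+|\partial\varphi|$ is bounded in terms of the same data.
\end{lem}
\begin{proof}
The first claim is the maximum principle for \eqref{lin}. Hence $\Sigma_t$ stays between two fixed caps. The outer one gives $\ip xe\ge\delta$. The inner one gives the hypothesis of Lemma \ref{est} with a fixed $\rho$. Finally $|N|=1/u\le2/\rho$ bounds $\partial\varphi$.
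\end{proof}

\subsection{The mean curvature and the Gauss curvature}
Let $\partial_t$ now denote the time derivative along normal trajectories, and put
\[
\cL=\partial_t-u\Delta-\ip{HX_e-nc\,e+2\nabla u}{\nabla\,\cdot\,}.
\]
In the graph parametrization $\cL$ only acquires another first order term. It is thus a linear parabolic operator without term of order zero.

\begin{lem}\label{evol}
Along a strictly convex solution of \eqref{flow}, for $t>0$,
\begin{align}
\cL H&=-\ip xe\sum_{i<j}(\ka_i-\ka_j)^2,\label{LH}\\
\cL\log K&=\sum_{i<j}(\ka_i-\ka_j)^2\Big(u-\frac{\ip\nu e}{\ka_i\ka_j}\Big)
+u\sum_{p,q,k}\frac{(\nabla_kh_{pq})^2}{\ka_p\ka_q}
+2\sum_{i\ne j}\frac{\ka_j-\ka_i}{\ka_i\ka_j}\,\nabla_iu\,\nabla_ih_{jj}.\label{LK}
\end{align}
On $\partial\Sigma_t$ we have $\nabla_\mu H=0$ and $\nabla_\mu\log K\ge0$.
\end{lem}
\begin{proof}
Insert $f=nV-Hu$ into the standard formula $\partial_th_i^i=-\nabla_i\nabla_if-\ka_i^2f$. Using \eqref{second} and Simons' identity $\nabla_i\nabla_iH=\Delta h_{ii}+|A|^2\ka_i-H\ka_i^2$, we get
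\begin{multline}\label{hii}
\partial_th_i^i-u\Delta h_{ii}-\ip{HX_e-nc\,e}{\nabla h_{ii}}\\
=2\nabla_iu\,\nabla_iH+u\ka_i(|A|^2-H\ka_i)+(H-n\ka_i)\big(\ka_i\ip xe-\ip\nu e\big).
\end{multline}
Note that
\[
n|A|^2-H^2=\sum_{i<j}(\ka_i-\ka_j)^2,\qquad H\sum_i\frac1{\ka_i}-n^2=\sum_{i<j}\frac{(\ka_i-\ka_j)^2}{\ka_i\ka_j}.
\]
Summing \eqref{hii} over $i$ gives \eqref{LH}. Dividing \eqref{hii} by $\ka_i$ before summing gives \eqref{LK}, because
\[
\Delta\log K=\sum_i\frac{\Delta h_{ii}}{\ka_i}-\sum_{p,q,k}\frac{(\nabla_kh_{pq})^2}{\ka_p\ka_q},\qquad
\frac{\nabla_iH}{\ka_i}-\nabla_i\log K=\sum_{j\ne i}\Big(\frac1{\ka_i}-\frac1{\ka_j}\Big)\nabla_ih_{jj}.
\]

On the boundary, three functions satisfy \eqref{robin}. The first is $f$. The second is $u$, the normal speed of the $\theta$-capillary family $\Psi_\tau(\Sigma_t)$ at $\tau=0$. The third is $V$, since $V=s\ip\mu e$ and $\nabla_\mu V=(1+c\ka_n)\ip\mu e$. Hence $H=(nV-f)/u$ has $\nabla_\mu H=0$. With \eqref{hmu} this yields
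\[
\nabla_\mu\log K=\sum_{\alpha<n}\Big(\frac1{\ka_\alpha}-\frac1{\ka_n}\Big)\nabla_\mu h_{\alpha\alpha}
=\sum_{\alpha<n}\frac{1+c\ka_\alpha}s\,\frac{(\ka_n-\ka_\alpha)^2}{\ka_\alpha\ka_n}\ge0.\qedhere
\]
\end{proof}

\section{Preservation of convexity}\label{s4}
Let $\delta$ and $\rho$ be as in Lemma \ref{barrier}, and fix $\lambda=2/(\delta\rho)$.

\begin{thm}\label{main}
Suppose that the solution $\Sigma_t$ is strictly convex for $t\in[0,T)$. Then the maximum of $\Phi=\lambda H-\log K$ over $\Sigma_t$ is nonincreasing in $t$. Consequently $\Lambda^{-1}\le\ka_i\le\Lambda$ on $[0,T)$, where $\Lambda$ depends only on $\Sigma$ and $e$.
\end{thm}
\begin{proof}
For an ordered pair $i\ne j$, write $w=\nabla_ih_{jj}$ and $d=\ka_j-\ka_i$. By the Codazzi equation, $w^2$ occurs in the second sum of \eqref{LK} for the triples
\[
(p,q,k)=(i,j,j),\quad(j,i,j),\quad(j,j,i).
\]
Different ordered pairs give different triples. By \eqref{first}, $\nabla_iu=\xi_i+\ka_iX_i$. The last two terms of \eqref{LK} are therefore together at least the sum over $i\ne j$ of
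\[
\frac2{\ka_i\ka_j}\big(uw^2+\xi_i\,d\,w\big)+\Big(u\frac{w^2}{\ka_j^2}+2X_i\,d\,\frac w{\ka_j}\Big)
\ \ge\ -d^2\Big(\frac{\xi_i^2}{2u\ka_i\ka_j}+\frac{X_i^2}u\Big),
\]
where we completed the square in each bracket. Combine the pairs $(i,j)$ and $(j,i)$. Since $\xi_i^2+\xi_j^2\le|\xi|^2$, and $X_i^2+X_j^2\le1$ by \eqref{Xnorm}, we obtain
\[
\cL\log K\ge\sum_{i<j}(\ka_i-\ka_j)^2\Big(\frac{-2u\ip\nu e-|\xi|^2}{2u\ka_i\ka_j}+u-\frac1u\Big)
\ge-\frac1u\sum_{i<j}(\ka_i-\ka_j)^2 .
\]
The last step is \eqref{key}. By \eqref{LH} and the choice of $\lambda$,
\[
\cL\Phi\le\Big(\frac1u-\lambda\ip xe\Big)\sum_{i<j}(\ka_i-\ka_j)^2\le0 ,
\]
and $\nabla_\mu\Phi\le0$ on $\partial\Sigma_t$ by Lemma \ref{evol}. As $\Phi$ is smooth for $t>0$ and continuous up to $t=0$, the maximum principle gives the first claim.

The second follows because $\ka\mapsto\lambda\ka-\log\ka$ is bounded below on $(0,\infty)$ and tends to $+\infty$ at both ends.
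\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{s5}

\subsection{Long-time existence}
Let $\Sigma$ be strictly convex. It has an admissible vector by Lemma \ref{geom}. Fix any such $e$. Then $\ip{X_e}\nu>0$ on $\Sigma$ by Lemma \ref{est}.

Let $[0,T)$ be the largest interval on which the solution of \eqref{pde} exists and is strictly convex. By Proposition \ref{classical}, $T>0$. On this interval Lemma \ref{barrier} bounds $|\varphi|+|\partial\varphi|$, and Theorem \ref{main} gives $\Lambda^{-1}\le\ka_i\le\Lambda$. If $T$ were finite, the solution would extend smoothly past $T$ by Proposition \ref{classical}. It would have $\ka_i\ge\Lambda^{-1}$ at time $T$ and so remain strictly convex a little longer, a contradiction. Hence $T=\infty$, and all derivatives of $\varphi$ are bounded for $t\ge1$.

\subsection{Convergence to a spherical cap}
By Lemma \ref{barrier}, $\max\varphi(\cdot,t)$ decreases to a finite limit $\tau_\infty<0$. Given $t_j\to\infty$, a subsequence of $\varphi(\cdot,t_j+\cdot)$ converges smoothly on $M\times[-1,1]$ to a solution of \eqref{pde} whose spatial maximum equals $\tau_\infty$ at every time. This limit solves a problem of the form \eqref{lin}. By the strong maximum principle and Hopf's lemma, it is identically $\tau_\infty$.

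Since the sequence was arbitrary, $\varphi(\cdot,t)\to\tau_\infty$ smoothly. The slice $\{\tau=\tau_\infty\}$ is a cap $C_{\theta,r_\infty}(e)$. The flow preserves volume, so $f_0(r_\infty)=|\hS|$, and this determines $r_\infty$. Theorem \ref{thm1} is proved.\qed

\subsection{Proof of Theorem \ref{thm2}}
Caps and flat balls give equality by the definition of $f_k$. Let $\Sigma$ be convex and not a flat ball, let $e$ be admissible, and write $\Sigma$ as the graph of $\varphi_0$. For small $\varepsilon>0$, the graph $\Sigma^\varepsilon$ of $\varphi_0-\varepsilon$ is strictly convex and $\theta$-capillary by Lemma \ref{approx}, and $e$ is admissible for it. Let $\Sigma^\varepsilon_t$ be its flow, and put
\[
E_\varepsilon(t)=\int_{\Sigma_t^\varepsilon}(H_1H_k-H_{k+1})u\,dA .
\]
The Newton--Maclaurin inequalities give $E_\varepsilon\ge0$. By \eqref{mink} and \eqref{var}, the time derivative of $W_{k,\theta}$ along the flow is $-\frac{n(n+1-k)}{n+1}E_\varepsilon$. Theorem \ref{thm1} therefore yields
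\begin{equation}\label{deficit}
W_{k,\theta}(\widehat{\Sigma^\varepsilon})-f_k\circ f_0^{-1}\big(|\widehat{\Sigma^\varepsilon}|\big)
=\frac{n(n+1-k)}{n+1}\int_0^\infty E_\varepsilon(t)\,dt\ge0 .
\end{equation}
Letting $\varepsilon\to0$ proves \eqref{AF}.

Suppose that equality holds for $\Sigma$. Then the integral in \eqref{deficit} tends to $0$. The $C^1$ bound of Lemma \ref{barrier} is uniform in $\varepsilon$, so the functions $E_\varepsilon$ are equicontinuous on $[0,1]$ by Proposition \ref{classical}. Hence $E_\varepsilon(0)\to0$, and $H_1H_k=H_{k+1}$ on $\Sigma$. By the equality case of the Newton--Maclaurin inequalities, $\Sigma$ is umbilic on the open set $\{H_k>0\}$.

This set is nonempty. Indeed $V\ge\ip xe-c>0$, so \eqref{mink} shows inductively that none of $H_0,H_1,\dots,H_k$ vanishes identically. We conclude as in \cite{GL09}. On a component of $\{H_k>0\}$ the principal curvatures are constant, by umbilicity and the Codazzi equation. The component is therefore closed, and it is all of $\Sigma$. Thus $\Sigma$ lies on a sphere and is a spherical cap.\qed

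\appendix
\section{Approximation by strictly convex hypersurfaces}

\begin{lem}\label{approx}
Let $\Sigma$ be convex and let $e$ be admissible. For small $\varepsilon>0$, the hypersurface $\Psi_{-\varepsilon}(\Sigma)$, which is the graph of $\varphi_0-\varepsilon$, is strictly convex and has $\theta$-capillary boundary.
\end{lem}
\begin{proof}
The map $\Psi_{-\varepsilon}$ is a conformal diffeomorphism of $\bar\B$, so it preserves the contact angle. It multiplies lengths by a factor $\omega$. The symmetric part of $DX_e$ is $\ip xe\,\mathrm{Id}$, so $\log\omega=-\varepsilon\ip xe+O(\varepsilon^2)$ in $C^1(\bar\B)$. By the conformal change formula, the principal curvatures of the image are
\[
\omega^{-1}\big(\ka_i+D_\nu\log\omega\big)=\omega^{-1}\big(\ka_i-\varepsilon\ip\nu e+O(\varepsilon^2)\big).
\]
They are positive for small $\varepsilon$, since $\ka_i\ge0$ and $\ip\nu e\le-\rho$ by Lemma \ref{est}.
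\end{proof}

\end{document}
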